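# Decomposing evolution algebras without non-degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabrera Casado, Siles Molina and Velasco proved that a non-degenerate evolution algebra over a field is, in a unique way, a direct sum of indecomposable ideals. We remove the non-degeneracy hypothesis. Every evolution algebra over a field, of any dimension, has such a decomposition, unique up to a central automorphism. We construct all these decompositions from one natural basis and determine exactly when there is only one. We then extend existence and uniqueness to a larger class, containing all subalgebras of evolution algebras. Finally, we determine exactly the commutative rings over which the decomposition theorem holds. A Noetherian ring qualifies if and only if it is Artinian and has finitely many annihilator ideals.

## 1. Introduction

Throughout, $R$ is a commutative ring with $1$ and $K$ is a field. An *algebra* is an $R$-module $A$ with a bilinear product, not assumed associative or commutative. Ideals are two-sided and are submodules. We write $A^2$ for the span of all products, and
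$$Z=Z(A)=\{z\in A: zA=Az=0\}$$
for the annihilator. We call $A$ *null* if $A^2=0$, *perfect* if $A^2=A$, and *non-degenerate* if $Z=0$.

A *summand* of $A$ is an ideal with a complementary ideal. A non-zero algebra is *indecomposable* ("irreducible" in [2]) if its only summands are $0$ and itself. An *optimal decomposition* is a decomposition as a direct sum of indecomposable ideals. An automorphism $\theta$ is *central* if $\theta(a)-a\in Z$ for all $a$. Two decompositions are *centrally conjugate* if a central automorphism carries the terms of one onto the terms of the other. In that case the terms are pairwise isomorphic.

An *evolution algebra* is an algebra that is free on a *natural basis* $(e_i)_{i\in\Lambda}$, meaning that $e_ie_j=0$ for $i\ne j$. We write $e_i^2=\sum_j\omega_{ji}e_j$. The associated graph has an arrow $i\to j$ whenever $\omega_{ji}\ne0$.

### Previously known results

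The following results are over fields.

* Cabrera Casado, Siles Molina and Velasco [2, Theorem 5.11 and Corollary 5.8] proved that a **non-degenerate** evolution algebra has exactly one optimal decomposition, given by the connected components of its graph. They showed that a degenerate algebra can have several [2, Example 5.12]. The later treatment through the centroid [3, Theorems 4.5 and 4.7] also assumes $Z=0$.
* Elduque and Labra [8] proved a Krull–Schmidt theorem for nonassociative algebras under a **finite length** hypothesis. It covers all finite-dimensional evolution algebras.
* A finite-dimensional evolution algebra is indecomposable if and only if its graph is connected for **every** natural basis [7, Proposition 2.10]. Sufficient conditions in the degenerate case are given in [4, Section 4].

The recent survey [11, §1.4.1] records the decomposition theorem in arbitrary dimension in its non-degenerate form.

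### New results

Let $A$ be an evolution algebra over $K$. Put $\Lambda_+=\{i:e_i^2\neq0\}$, so that $Z=\operatorname{span}\{e_i:i\notin\Lambda_+\}$. Choose $P\subseteq\Lambda_+$ such that $(e_j^2)_{j\in P}$ is a basis of $A^2$, and write
$$e_i^2=\sum_{j\in P}\rho_{ji}e_j^2 .$$
Let $G$ be the undirected graph with vertex set $\Lambda_+$ in which $i$ is joined to $j$ whenever $\omega_{ji}\neq0$, and also whenever $j\in P$ and $\rho_{ji}\ne0$. Call its connected components *blocks*. For a block $c$ put
$$V_c=Z+\operatorname{span}\{e_i:i\in c\},\qquad W_c=\operatorname{span}\{e_i^2:i\in c\}.$$

**Theorem A.** *Let $A$ be any evolution algebra, of any dimension, over any field $K$.*

1. *$A$ has an optimal decomposition, and any two are centrally conjugate.*
2. *The optimal decompositions of $A$ are exactly the decompositions*
$$A=\bigoplus_{c}I_c\ \oplus\ \bigoplus_t Kz_t, \tag{1}$$
*where $(z_t)$ is any basis of $Z$ modulo $Z\cap A^2$ and, independently for each block $c$, $I_c$ is any subspace with*
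$$W_c\subseteq I_c,\qquad I_c+Z=V_c,\qquad I_c\cap Z\subseteq W_c. \tag{2}$$
*In particular, if $A^2\neq0$, then $A$ is indecomposable if and only if $Z\subseteq A^2$ and $G$ is connected.*
3. *$A$ has exactly one optimal decomposition if and only if $A$ is non-degenerate, or perfect, or the direct sum of an indecomposable ideal and a perfect non-degenerate ideal (possibly zero).*
4. *Suppose $K=\mathbb F_q$ and $\dim A<\infty$. Put $z=\dim Z$, $m_c=\dim(Z\cap W_c)$, $d_c=\dim V_c/(Z+W_c)$ and $s=z-\sum_c m_c$. The number of optimal decompositions is*
$$q^{\,s(z-s)+\sum_c d_c(z-m_c)}\;\frac{|GL_s(\mathbb F_q)|}{(q-1)^s\,s!}.$$

When $Z=0$, condition (2) forces $I_c=V_c$, and we recover the theorem of [2].

Part 1 does not need a natural basis. The notion of a $\Sigma$-pure-injective module is recalled in Section 4. Every vector space is one.

**Theorem B.** *Let $A$ be an $R$-algebra such that*

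* (i) *the $R$-module $Z(A)$ is $\Sigma$-pure-injective;*
* (ii) *$A$ is generated as an ideal by elements $a$ for which the $R$-module $aA+Aa$ satisfies the ascending chain condition on direct summands.*

*Then $A$ has an optimal decomposition, and any two are centrally conjugate.*

Over a field, Theorem B applies whenever all multiplication operators have finite rank. It therefore applies to every subalgebra of every evolution algebra. This class is much larger than that of evolution algebras: it contains every finite-dimensional commutative algebra [5].

Evolution algebras have also been studied over rings, for example in [15]. The next theorem gives the exact range of coefficient rings for the decomposition theorem. Summands are not required to be free modules. Let $\mathcal A(R)$ be the set of annihilators in $R$ of finite subsets of $R$, and let
$$T_R=\bigoplus_{\mathfrak a\in\mathcal A(R)}\mathfrak a$$
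be their external direct sum.

**Theorem C.** *For a commutative ring $R$ the following are equivalent.*

* (a) *Every evolution $R$-algebra has an optimal decomposition.*
* (b) *Every evolution $R$-algebra has an optimal decomposition, and any two are centrally conjugate.*
* (c) *The module $T_R$ is $\Sigma$-pure-injective.*

*If $R$ is Noetherian, they are also equivalent to:*

* (d) *$R$ is Artinian and $\mathcal A(R)$ is finite.*

*If $R$ is an integral domain, they hold if and only if $R$ is a field.*

For example, the decomposition theorem holds over every finite ring and fails over $\mathbb Z$. Over $K[x,y]/(x^2,y^2)$ it holds if and only if $K$ is finite.

To my knowledge, the following are new: the existence statements in Theorems A and B, parts 2–4 of Theorem A for degenerate algebras (even in finite dimension), and Theorem C. Uniqueness up to isomorphism, once existence is known, is an instance of the principle of Baer [1] and Crawley–Jónsson [6] that refinement of direct decompositions is governed by the centre, which here is the annihilator. We give direct proofs of it.

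## 2. The centroid

We use the standard description of summands by the *centroid*
$$C=C(A)=\{f\in\operatorname{End}_R(A): f(xy)=f(x)y=xf(y)\text{ for all }x,y\}.$$
Let $H=H(A)$ be the set of linear maps $A\to Z$ that vanish on $A^2$. The following facts come directly from the definitions.

**(C1)** Every $f\in C$ preserves $Z$ and $A^2$, and $H$ is an ideal of $C$. For $f\in C$, the conditions $f\in H$, $f(A^2)=0$ and $f(A)\subseteq Z$ are equivalent. We write $f\equiv g$ if $f-g\in H$.

**(C2)** Any two elements of $C$ commute on $A^2$, because $fg(xy)=g(x)f(y)=gf(xy)$.

**(C3)** The summands of $A$ are the images of the idempotents of $C$. If $A=\bigoplus I_\gamma$ is a direct sum of ideals, then its projections lie in $C$, and $A^2=\bigoplus I_\gamma^2$ and $Z=\bigoplus Z(I_\gamma)$. A summand of a summand is a summand. A summand of $A$ contained in an ideal $J$ is a summand of $J$.

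**(C4)** If $\theta$ is a linear bijection of $A$ with $\theta-1\in H$, then $\theta$ is a central automorphism, because $\theta(x)\theta(y)=xy=\theta(xy)$.

## 3. Proof of Theorem A

The edges defined by $\omega$ give $W_c\subseteq V_c$. The edges defined by $\rho$ show that $(e_j^2)_{j\in P\cap c}$ is a basis of $W_c$. (These latter edges form the fundamental-circuit graph, the usual device for finding the components of a matroid.) Hence
$$A/Z=\bigoplus_c V_c/Z,\qquad A^2=\bigoplus_cW_c,\qquad Z\cap A^2=\bigoplus_c(Z\cap W_c). \tag{3}$$
The third equality follows from the first two and $W_c\subseteq V_c$.

Condition (2) says exactly that $I_c/W_c$ is a complement of $(Z+W_c)/W_c$ in $V_c/W_c$. So subspaces satisfying (2) exist. They are non-zero, because $W_c\ne0$.

**Step 1: every decomposition respects the blocks.** Let $A=\bigoplus J_\gamma$ be a direct sum of ideals. We begin as in [2, Theorem 5.6]. Let $\Lambda_\gamma$ be the set of $i\in\Lambda_+$ such that some $x\in J_\gamma$ has non-zero $e_i$-coordinate. Multiplying such an $x$ by $e_i$ gives $e_i^2\in J_\gamma$. Since $e_i^2\neq0$, the sets $\Lambda_\gamma$ are disjoint. Since the $J_\gamma$ span $A$, these sets cover $\Lambda_+$ and
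$$J_\gamma+Z=Z+\operatorname{span}\{e_i:i\in\Lambda_\gamma\}. \tag{4}$$

Let $i\in\Lambda_\gamma$. If $j\in\Lambda_+$ and $\omega_{ji}\neq0$, then $e_i^2\in J_\gamma$ has non-zero $e_j$-coordinate, so $j\in\Lambda_\gamma$. Next, projecting $e_i^2=\sum_{j\in P}\rho_{ji}e_j^2$ to $J_\gamma$ gives
$$e_i^2=\sum_{j\in P\cap\Lambda_\gamma}\rho_{ji}e_j^2.$$
By linear independence, $\rho_{ji}=0$ for $j\in P\setminus\Lambda_\gamma$. Thus no edge of $G$ joins two different sets $\Lambda_\gamma$, and each $\Lambda_\gamma$ is a union of blocks.

**Step 2: every choice in (1) is an optimal decomposition.** We have $AI_c=AV_c=W_c\subseteq I_c$, so $I_c$ is an ideal. Also $I_c^2=V_c^2=W_c$. The sum of the terms of (1) contains $A^2$ and all $z_t$, hence $Z$, hence every $V_c$. So it equals $A$.

Suppose $\sum x_c+y=0$ with $x_c\in I_c$ and $y\in\operatorname{span}\{z_t\}$. Reducing modulo $Z$ gives $x_c\in I_c\cap Z\subseteq W_c$ for each $c$. Then $y\in Z\cap A^2$, so $y=0$, and every $x_c=0$ by (3). Thus the sum is direct.

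Suppose $I_c=J\oplus J'$ with $J,J'$ ideals. Apply Step 1 to the resulting refinement of (1). The index sets belonging to $J$ and $J'$ are disjoint, contained in $c$, and unions of blocks. So one of them is empty, and we may assume $J'\subseteq Z$. Then
$$J'\subseteq I_c\cap Z\subseteq W_c=I_c^2=J^2\subseteq J,$$
so $J'=0$. Hence $I_c$ is indecomposable.

**Step 3: every optimal decomposition has the form (1).** Let $A=\bigoplus J_\gamma$ be optimal. Let $c$ be a block, and take $\gamma$ with $c\subseteq\Lambda_\gamma$. Then $W_c\subseteq V_c\cap J_\gamma$, and (4) gives $(V_c\cap J_\gamma)+Z=V_c$. So we can choose $I_c\subseteq V_c\cap J_\gamma$ satisfying (2). By Step 2, $I_c$ is a non-zero summand of $A$, hence of $J_\gamma$. Therefore $J_\gamma=I_c$.

The remaining $J_\gamma$ have $\Lambda_\gamma=\emptyset$. They lie in $Z$ and are indecomposable, so they are lines. Let $N$ be their sum. By (C3), (2) and (3),
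$$Z=N\oplus\bigoplus_c(Z\cap I_c)=N\oplus(Z\cap A^2).$$
This proves part 2, and with it existence.

**Step 4: conjugacy.** Take two choices $(I_c,z_t)$ and $(I'_c,z'_t)$. The families $(z_t)$ and $(z_t')$ have the same cardinality, so we use the same index set. For each $c$, choose a basis of $I_c$ modulo $W_c$. For each member $u$ of it, choose $u'\in I_c'$ with $u'-u\in Z$. The elements $u'$ form a basis of $V_c$ modulo $Z+W_c$, hence of $I_c'$ modulo $W_c$.

Define $\theta$ to be the identity on $A^2$ and to send $u\mapsto u'$ and $z_t\mapsto z'_t$. It is a linear bijection carrying the first decomposition to the second, and $\theta-1\in H$. By (C4), part 1 follows.

**Step 5: when the decomposition is unique.** A subspace has a unique complement exactly when it is zero or the whole space. So $I_c$ is uniquely determined exactly when $Z\subseteq W_c$ or $V_c=Z+W_c$. By (2), this means that $I_c$ contains $Z$ or is perfect.

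If lines $Kz_t$ occur, the set of these lines is uniquely determined exactly when $\dim Z=1$. Indeed, if $\dim Z>1$, we can add to one $z_t$ either another $z_{t'}$ or a non-zero element of $Z\cap A^2$. These lines are never perfect. Hence a given optimal decomposition is the only one if and only if
$$\text{each of its terms is perfect or contains } Z. \tag{5}$$

Condition (5) holds if $Z=0$ or $A$ is perfect. Suppose $A=I\oplus Q$, with $I$ indecomposable and $Q$ perfect and non-degenerate. Then $Z\subseteq I$. The projections of the $e_i$ to $Q$ contain a natural basis of $Q$, so $Q$ has an optimal decomposition. Adjoining $I$ gives one of $A$ that satisfies (5).

Conversely, suppose (5) holds, $Z\neq0$ and $A$ is not perfect. Some term $I$ is not perfect, so it contains $Z$. All other terms meet $Z$ trivially, so they are non-degenerate and, by (5), perfect. This proves part 3.

**Step 6: counting.** Over $\mathbb F_q$, a subspace of dimension $m$ and codimension $d$ has $q^{md}$ complements. This gives $q^{d_c(z-m_c)}$ choices for $I_c$, and $q^{s(z-s)}$ choices for $\operatorname{span}\{z_t\}$. An $s$-dimensional space has $|GL_s(\mathbb F_q)|/((q-1)^ss!)$ unordered decompositions into lines. Part 4 follows. ∎

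**Corollary 3.1.** *An indecomposable evolution algebra remains indecomposable under every field extension. An optimal decomposition of an $n$-dimensional evolution algebra can be computed from its structure matrix with $O(n^3)$ field operations.*

*Proof.* A null indecomposable algebra is a line. For other algebras, the graph $G$ and the condition $Z\subseteq A^2$ are unchanged by field extension.

One Gaussian elimination finds $P$ and $\rho$, and hence $G$. A second finds the $z_t$. A third finds $S\subseteq\Lambda_+$ such that $(e_i)_{i\in S}$ is a basis of $A$ modulo $Z+A^2$. By (3), the spaces $I_c=W_c+\operatorname{span}\{e_i:i\in S\cap c\}$ satisfy (2). ∎

**Example 3.2.** Over $\mathbb Q$, let $\lambda\neq0$ and put
$$e_1^2=e_4+e_5,\quad e_2^2=e_4+2e_5,\quad e_3^2=e_4+\lambda e_5,\quad e_4^2=e_5^2=0.$$
The usual graph is connected and does not depend on $\lambda$. Here $Z=A^2$ and $e_3^2=(2-\lambda)e_1^2+(\lambda-1)e_2^2$. So $A$ is indecomposable exactly when $\lambda\notin\{1,2\}$. The usual graph of a single basis therefore cannot decide indecomposability.

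## 4. Proof of Theorem B

### 4.1. Facts from module theory

A module $M$ is *pure-injective* (or algebraically compact) if every system of $R$-linear equations with constants in $M$ is solvable in $M$ whenever its finite subsystems are. There may be any number of equations and unknowns. The module is *$\Sigma$-pure-injective* if every direct sum of copies of it is pure-injective.

A *pp-subgroup* of $M$ is the set of first coordinates of the solutions in $M$ of a finite homogeneous linear system. Since $R$ is commutative, pp-subgroups are submodules. They are closed under finite sums and intersections. They include $\mathfrak bM$ for every finitely generated ideal $\mathfrak b$. A pp-subgroup of $\bigoplus M_n$ has the form $\bigoplus U_n$ with $U_n\subseteq M_n$.

We use the following known results. For (M1)–(M3), see [9] or [14, Chapter 4].

**(M1)** Direct products and direct summands of pure-injective modules are pure-injective. Hence direct summands of $\Sigma$-pure-injective modules are $\Sigma$-pure-injective.

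**(M2)** (Gruson–Jensen, Zimmermann.) The following are equivalent: $M$ is $\Sigma$-pure-injective; $M$ has the descending chain condition on pp-subgroups; the direct sum $M^{(X)}$ is a direct summand of the product $M^X$ for every set $X$.

**(M3)** A $\Sigma$-pure-injective module is a direct sum of modules with local endomorphism rings. Each of its pure submodules is a direct summand. In particular, so is the union of any chain of direct summands.

**(M4)** The endomorphism ring $E$ of a pure-injective module is semiregular [16], hence an exchange ring [13]. Thus idempotents lift modulo every left ideal of $E$, and a left ideal containing no non-zero idempotent lies in the Jacobson radical [13].

We also use Azumaya's theorem: two decompositions of a module into summands with local endomorphism rings have isomorphic terms, after a bijection of the index sets.

### 4.2. Existence

**Lemma 4.1.** *Under the hypotheses of Theorem B, the union $I$ of a non-empty chain $(I_\alpha)$ of summands of $A$ is a summand.*

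*Proof.* Order the indices by inclusion, and choose idempotents $p_\alpha\in C$ with image $I_\alpha$. For $\alpha\le\beta$ we have $p_\beta p_\alpha=p_\alpha$. By (C2), also $p_\alpha p_\beta=p_\alpha$ on $A^2$.

We first show that for every $a\in A$ the coset $p_\alpha(a)+Z$ is eventually constant. The elements with this property form an ideal, because $p_\alpha(ab)=p_\alpha(a)b$ and $p_\alpha(ba)=bp_\alpha(a)$. So we may assume that $D=aA+Aa$ has the ascending chain condition on direct summands.

The module $D\subseteq A^2$ is stable under $C$. Hence the submodules $p_\alpha(D)=D\cap I_\alpha$ form a chain of direct summands of $D$, which is eventually constant. For large $\alpha\le\beta$ and all $d\in D$, we get
$$p_\beta(d)=p_\alpha p_\beta(d)=p_\alpha(d).$$
Taking $d=ax$ and $d=xa$ shows that $p_\beta(a)-p_\alpha(a)\in Z$, as claimed.

Put $Y=Z\cap I$. It is the union of the chain of direct summands $p_\alpha(Z)=Z\cap I_\alpha$ of $Z$. By (M3) and (M1), $Y$ is pure-injective. For each $a\in A$, choose $u_a\in I$ such that $p_\alpha(a)-u_a\in Y$ for all large $\alpha$.

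We seek elements $\xi_a\in Y$ such that the map $p(a)=u_a+\xi_a$ satisfies
$$p(a+rb)=p(a)+rp(b),\qquad p(ab)=u_ab,\qquad p(ab)=au_b,\qquad p(x)=x$$
for all $a,b\in A$, $r\in R$ and $x\in I$. Each condition is an $R$-linear equation in finitely many of the unknowns $\xi_a$. For all large $\alpha$, that equation is satisfied by the values $\xi_a=p_\alpha(a)-u_a\in Y$. In particular its constant term lies in $Y$, and every finite subsystem is solvable in $Y$.

By pure-injectivity the whole system has a solution. Since $\xi_a\in Z$, the resulting map $p$ lies in $C$. It maps $A$ into $I$ and is the identity on $I$. So $I$ is a summand. ∎

We finish with a Zorn argument familiar from module theory [12, Chapter 2].

First, every non-zero summand $J$ contains an indecomposable summand. Choose $0\ne x\in J$. By Lemma 4.1 and Zorn's lemma, there is a summand $I\subseteq J$ maximal subject to $x\notin I$. Write $J=I\oplus I'$, so that $I'\neq0$. If $I'=I_1\oplus I_2$ with both ideals non-zero, maximality gives
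$$x\in(I\oplus I_1)\cap(I\oplus I_2)=I,$$
a contradiction. So $I'$ is indecomposable.

Now consider sets of indecomposable summands whose sum is direct and is itself a summand. By Lemma 4.1 and Zorn's lemma, there is a maximal such set. A non-zero complement of its sum would contain an indecomposable summand, which we could adjoin. So the sum is $A$.

### 4.3. Uniqueness

**Lemma 4.2.** *Let $B$ be an algebra whose annihilator is pure-injective.*

1. *If $B$ has no non-zero null summand, then $1+h$ is bijective for every $h\in H(B)$.*
2. *If $B$ is indecomposable and $f\in C(B)$ satisfies $f^2\equiv f$, then $f\equiv0$ or $f\equiv1$.*

*Proof.* Write $Y=Z(B)$ and $E=\operatorname{End}_R(Y)$. The set $L=\{h|_Y:h\in H(B)\}$ is a left ideal of $E$.

For part 1, suppose $e=h|_Y\in L$ is idempotent. Then $eh$ is an idempotent in $H(B)$ with image $e(Y)$. This image is a null summand, so $e=0$. By (M4), $L$ lies in the Jacobson radical of $E$. So for every $h\in H(B)$, the map $1+h$ is bijective on $Y$. It induces the identity on $B/Y$, so it is bijective on $B$.

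For part 2, note that $f|_Y$ is idempotent modulo $L$. By (M4), after adding an element of $H(B)$ to $f$, we may assume that $f|_Y$ is idempotent. Then $n=f^2-f$ maps $B$ into $Y$ and kills $Y$, so $n^2=0$. The element $p=f+(1-2f)n$ of $C(B)$ satisfies $p\equiv f$ and $p^2-p=(4n-3)n^2=0$. By indecomposability, $p$ is $0$ or $1$. ∎

Take two optimal decompositions of $A$, and write them as
$$A=\bigoplus_\gamma I_\gamma\oplus N=\bigoplus_\delta J_\delta\oplus N'.$$
Here $I_\gamma$ and $J_\delta$ are the non-null terms, while $N$ and $N'$ are the sums of the null terms. Let $p_\gamma$ and $q_\delta$ be the projections. By (C3) and (M1), every summand of $A$ has a $\Sigma$-pure-injective annihilator.

**Matching the non-null terms.** The map $f=p_\gamma q_\delta|_{I_\gamma}$ lies in $C(I_\gamma)$. By (C2), it agrees with $q_\delta$ on $I_\gamma^2$, so $f^2\equiv f$. By Lemma 4.2(2), $q_\delta$ acts on $I_\gamma^2$ as $0$ or as $1$. Since $I_\gamma^2\neq0$, there is exactly one $\delta$ with $I_\gamma^2\subseteq J_\delta^2$.

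By symmetry, we may reindex so that $I_\gamma^2=J_\gamma^2$ for all $\gamma$. Then $p_\gamma$ and $q_\gamma$ agree on $A^2$, so $p_\gamma\equiv q_\gamma$.

We use the following observation twice.

$(*)$ *Let $p\equiv q$ be idempotents of $C$ whose images $I,J$ have no non-zero null summands. Then $q:I\to J$ is bijective.*

Indeed, $pq|_I\in1+H(I)$ and $qp|_J\in1+H(J)$, and both are bijective by Lemma 4.2(1).

By $(*)$, each $q_\gamma:I_\gamma\to J_\gamma$ is bijective. Since $q_\gamma\equiv p_\gamma$, it fixes $I_\gamma^2$ pointwise and satisfies $q_\gamma(x)-x\in Z$ for $x\in I_\gamma$.

**Matching the null terms.** We claim that $I=\bigoplus I_\gamma$ has no non-zero null summand. Suppose $M$ is one. By (M3), we may assume that $\operatorname{End}_R(M)$ is local. Let $\pi\in C(I)$ be a projection onto $M$.

Choose $0\ne m\in M$ and a finite set $\Gamma$ with $m\in\bigoplus_{\gamma\in\Gamma}I_\gamma$. The endomorphism $1_M-\sum_{\gamma\in\Gamma}\pi p_\gamma|_M$ kills $m$, so it is not a unit. Since the ring is local, some $u=\pi p_\gamma|_M$ is a unit. Then $p_\gamma u^{-1}\pi|_{I_\gamma}$ is a non-zero idempotent in $H(I_\gamma)$. Its image is a non-zero null summand of the non-null indecomposable algebra $I_\gamma$, a contradiction.

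The same holds for $J=\bigoplus J_\gamma$. The projections $p=\sum p_\gamma$ and $q=\sum q_\gamma$ both satisfy $p\equiv1\equiv q$. By $(*)$, the map $q:I\to J$ is bijective. Hence $A=I\oplus\ker q=I\oplus N'$, and
$$N\cong A/I\cong N'.$$
The null terms are indecomposable $\Sigma$-pure-injective modules, so they have local endomorphism rings by (M3). Azumaya's theorem gives a module isomorphism $N\to N'$ carrying terms to terms.

Combine this isomorphism with the maps $q_\gamma|_{I_\gamma}$. We obtain a linear bijection $\theta$ carrying the first decomposition to the second, with $\theta-1\in H$. By (C4), it is a central automorphism. This proves Theorem B. ∎

Hypothesis (ii) cannot be omitted, even over a field. The algebra of eventually constant sequences in $K$ is unital, so any decomposition of it has finitely many non-zero terms. Its indecomposable summands are one-dimensional, so it has no optimal decomposition. Theorem C with $R=\mathbb Z$ shows that (i) cannot be omitted either.

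## 5. Proof of Theorem C

The implication (b)⇒(a) is trivial.

### 5.1. (c) implies (b)

Let $A$ have natural basis $(e_i)_{i\in\Lambda}$. Let $\mathfrak a_i\in\mathcal A(R)$ be the annihilator of the finite set of coordinates of $e_i^2$. Since $(\sum_jr_je_j)e_i=r_ie_i^2$, we have
$$Z(A)=\bigoplus_i\mathfrak a_ie_i.$$
This is isomorphic to a direct summand of $T_R^{(\Lambda)}$, so it is $\Sigma$-pure-injective.

The ring $R$ is the annihilator of $\{0\}$, so it is a direct summand of $T_R$. By (M3), it is a direct sum of ideals with local endomorphism rings. The sum is finite because $1\in R$. So $R$ is a finite product of local rings, and every cyclic $R$-module has only finitely many direct summands. This applies to $e_iA+Ae_i=Re_i^2$. Theorem B now gives (b).

### 5.2. (a) implies (c)

**Lemma 5.1.** *If an algebra $A$ has an optimal decomposition, then every sum of perfect summands of $A$ is a summand.*

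*Proof.* Let $A=\bigoplus J_\gamma$ be optimal, with projections $q_\gamma$, and let $Q$ be a perfect summand. Then
$$q_\gamma(Q)=q_\gamma(Q^2)=q_\gamma(Q)Q\subseteq Q,$$
so $Q=\bigoplus(Q\cap J_\gamma)$. Each $Q\cap J_\gamma$ is a summand of $Q$, hence of $A$, hence of $J_\gamma$. So it is $0$ or $J_\gamma$. Thus every perfect summand, and therefore every sum of perfect summands, is a sum of some of the $J_\gamma$. ∎

Assume (a). Let $(\mathfrak a_n)_{n\in X}$ be any family in $\mathcal A(R)$, with repetitions allowed. We prove that
$$\bigoplus_n\mathfrak a_n\ \text{ is a direct summand of }\ \prod_n\mathfrak a_n. \tag{6}$$

Write $\mathfrak a_n$ as the annihilator of $\{r_{n1},\dots,r_{nk_n}\}$. Let $Q_n$ be the evolution algebra with natural basis $u_{n1},\dots,u_{nk_n},y_{n0},y_{n1},\dots$ and squares
$$u_{nk}^2=u_{nk},\qquad y_{n0}^2=\sum_kr_{nk}u_{nk},\qquad y_{n,m+1}^2=y_{nm}\quad(m\ge0).$$
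It is perfect, and $Z(Q_n)=\mathfrak a_ny_{n0}\cong\mathfrak a_n$. Put
$$Q=\bigoplus_nQ_n,\qquad S=Z(Q)=\bigoplus_nZ(Q_n),\qquad \Pi=\prod_nZ(Q_n).$$

Choose a free module $F$ and a surjection $\phi:F\to\Pi$, with components $\phi_n$. Put $F_0=\phi^{-1}(S)$, and form the free modules
$$B=F\oplus\bigoplus_{v\in F_0}Re_v,\qquad A=Q\oplus B.$$
We make $A$ an evolution algebra. Its natural basis consists of the natural basis of $Q$, a basis of $F$, and the symbols $e_v$. Squares in $Q$ are unchanged, the basis elements of $F$ have square zero, and
$$e_v^2=v-\phi(v)\qquad(v\in F_0).$$
Here $v\in F$ and $\phi(v)\in S\subseteq Q$. Note that $QB=0$ and $S+F\subseteq Z(A)$.

*Each $Q_n$ is a summand of $A$.* Define a linear map $p_n:A\to Q_n$ as the usual projection on $Q$, as $\phi_n$ on $F$, and as zero on every $e_v$. Then $p_n(B)\subseteq Z(A)$. Also $p_n(B^2)=0$, because
$$p_n(e_v^2)=\phi_n(v)-\phi_n(v)=0.$$
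For $x,x'\in Q$ and $b,b'\in B$, it follows that
$$p_n\big((x+b)(x'+b')\big)=p_n(xx')=p_n(x)x'=p_n(x+b)\,(x'+b').$$
Since $A$ is commutative, $p_n$ is an idempotent of $C(A)$, with image $Q_n$.

By (a) and Lemma 5.1, $Q$ is a summand of $A$. Let $p\in C(A)$ be a projection onto it. Then $p(F)\subseteq Z(A)\cap Q=S$. Moreover $p(e_v^2)=p(e_v)e_v\in QB=0$, which gives
$$p(v)=\phi(v)\qquad(v\in F_0).$$
In particular $p$ kills $\ker\phi$, so $p|_F=\sigma\phi$ for a linear map $\sigma:\Pi\to S$. Since $\phi(F_0)=S$, the map $\sigma$ is the identity on $S$. This proves (6).

Apply (6) to constant families. By (M2), every $\mathfrak a\in\mathcal A(R)$ is pure-injective. By (6) and (M1), every direct sum of members of $\mathcal A(R)$ is then pure-injective. Every direct sum of copies of $T_R$ is such a sum, so (c) holds.

### 5.3. Integral domains and Noetherian rings

If (c) holds, then $R$ is $\Sigma$-pure-injective. By (M2), it has the descending chain condition on finitely generated ideals. A Noetherian ring with this property is Artinian. A domain with this property is a field, as one sees from the chains $(t^nR)_n$.

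If (d) holds, then $T_R$ has finite length, and (M2) gives (c). In particular, fields satisfy (c).

It remains to show that an Artinian ring satisfying (c) has $\mathcal A(R)$ finite. Related finiteness results for direct sums of modules appear in [10]; we give a direct proof.

Suppose $\mathcal A(R)$ is infinite. It then contains distinct ideals $\mathfrak a_1,\mathfrak a_2,\dots$ of the same length $d$. These are pairwise incomparable. Write $\mathfrak a_n$ as the annihilator of a finitely generated ideal $\mathfrak b_n$. Then
$$\mathfrak b_n\mathfrak a_m=0\iff m=n. \tag{7}$$
The module $M=\bigoplus_n\mathfrak a_n$ is a direct summand of $T_R$. So its pp-subgroups $U=\bigoplus_nU_n$ satisfy the descending chain condition.

Fix a non-principal ultrafilter $\mathcal F$ on $\mathbb N$. For pp-subgroups $U,U'$, write $U\preceq U'$ if $\{n:U_n\subseteq U_n'\}\in\mathcal F$. Let $\approx$ and $\prec$ be the associated equivalence and strict order. Since $\mathcal F$ is an ultrafilter, $U\prec U'$ means that $\{n:U_n\subsetneq U'_n\}\in\mathcal F$. Hence a strict chain has at most $d$ steps.

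Choose a strict chain of greatest possible length,
$$U^0\prec U^1\prec\dots\prec U^\ell.$$
Then $U^0\approx0$ and $U^\ell\approx M$. By the descending chain condition, we may take each $U^i$ to be minimal under inclusion in its equivalence class. It follows that, for every pp-subgroup $U$,
$$U^i\preceq U\ \Longrightarrow\ U^i\subseteq U, \tag{8}$$
because in that case $U^i\cap U\approx U^i$.

Choose $n$ such that $U^{i-1}_n\subsetneq U^i_n$ for all $i=1,\dots,\ell$, and put $U=\mathfrak b_nM$. By (7), $U_n=0$, while $U_m\ne0$ for every $m\neq n$. So $U\not\preceq U^0$. Let $i\ge1$ be least with $U\preceq U^i$. Then
$$U^{i-1}\prec U^{i-1}+U\preceq U^i.$$
The chain has greatest possible length, so $U^{i-1}+U\approx U^i$. By (8), $U^i\subseteq U^{i-1}+U$. Taking $n$-th components gives $U_n^i\subseteq U_n^{i-1}$, contrary to the choice of $n$. This proves Theorem C. ∎

**Examples.** Finite rings and the rings $K[x]/(x^n)$ have finitely many ideals, so they satisfy (d). In $K[x,y]/(x^2,y^2)$, the annihilator of $x-\lambda y$ is $K(x+\lambda y)+Kxy$, and these ideals are distinct for distinct $\lambda\in K$. So every evolution algebra over this ring has an optimal decomposition if and only if $K$ is finite.
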